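% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\TagsOnRight
\nologo
\def\N{\Bbb N}
\def\Z{\Bbb Z}
\def\F{\Bbb F}
\def\ord{\operatorname{ord}}
\def\mo{\roman{mod}}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\ve{\varepsilon}
\topmatter
\title The typical $p$-adic order of Fleck sums\endtitle
\abstract Let $p$ be a prime. By Fleck's congruence, the sum
$\sum_{k\equiv r\,(\mo\ p)}\binom nk(-1)^k$ has $p$-adic order at least
$\lfloor(n-1)/(p-1)\rfloor$. A result of Sun and Wan gives equality for at
least half of the pairs $(n,r)$. We prove that the proportion of pairs with
equality tends to $1$ as $p\to\infty$. More strongly, for almost all $n$ the
Fleck quotient takes each value modulo $p$ at only $o(p)$ residues $r$.
It follows that almost all values of the higher-order Bernoulli polynomials
of degree below $p-1$ are $p$-adic units. We also determine the order of
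almost all extended Fleck sums: apart from a set of pairs $(n,r)$ whose
density tends to $0$ as $p\to\infty$, uniformly in $a$ and for $l=o(p)$, the
$p$-adic order of
$$\sum_{k\equiv r\,(\mo\ p^a)}\binom nk(-1)^k\binom{(k-r)/p^a}l$$
equals Wan's lower bound plus an explicit number of carries.
\endabstract
\endtopmatter

\document

\heading{1. Introduction}\endheading

Let $p$ be an odd prime. For $n\in\N=\{0,1,2,\ldots\}$ and $r\in\Z$ put
$$C_p(n,r)=\sum_{k\equiv r\,(\mo\ p)}\binom nk(-1)^k.$$
The $p$-adic order of these sums has a long history. Since
$C_p(2p-1,-1)=\binom{2p-1}{p-1}-1$, Babbage's congruence of 1819 says that
this sum has order at least $2$, and Wolstenholme's congruence of 1862 raises
the bound to $3$ when $p>3$. The general inequality
$$\ord_p(C_p(n,r))\gs\left\lfloor\frac{n-1}{p-1}\right\rfloor\tag1.1$$
was found by A. Fleck in 1913 (see [D, p.\,274]). Together with its
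extensions, it is used in the theory of the $\psi$-operator ([W], [SW1]), in
estimates for homotopy exponents of special unitary groups [DS], and in the
arithmetic of Stirling numbers [GL].

Wolstenholme's congruence shows that (1.1) can be strict. Our subject is how
often this happens. For $n\in\Z^+=\{1,2,\ldots\}$, equality holds precisely
when $p$ does not divide the Fleck quotient
$$F_p(n,r)=(-p)^{-\lfloor(n-1)/(p-1)\rfloor}C_p(n,r).$$

We write $\{a\}_m$ for the least nonnegative residue of $a$ modulo $m$, and
set $n^*=\{-n\}_{p-1}$ and $n_*=p-1-n^*$. For $m\in\Z$, the Bernoulli
polynomials of order $m$ are defined by
$$\left(\frac y{e^y-1}\right)^me^{Xy}
=\sum_{j=0}^\infty B_j^{(m)}(X)\frac{y^j}{j!}.$$
If $j\ls p-2$, then $B_j^{(m)}(X)$ has $p$-integral coefficients, and modulo
$p$ it depends only on $\{m\}_p$. Z. W. Sun and D. Wan [SW2, Theorem 1.2]
proved that
$$F_p(n,r)\equiv\frac{(-1)^n}{n^*!}B_{n^*}^{(-n)}(-r)\ (\mo\ p).\tag1.2$$
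In particular, $F_p(n,r)$ modulo $p$ has period $p(p-1)$ in $n$. Sun [S]
obtained finer congruences for $F_p(n,r)$, again in terms of Bernoulli
numbers.

These formulas turn the question into one about Bernoulli values modulo $p$,
and individual cases are hard. For $p>3$, equality holds in (1.1) at
$(3p-1,-1)$ exactly when $p\nmid B_{p-3}$, and it holds at all the pairs
$(pn-1,-1)$ with $n=3,5,\ldots,p-2$ exactly when $p$ is regular
[SW2, Corollary 1.5]. Only very recently did H. Bachmann [Ba] show that
infinitely many primes satisfy the first condition.

The best general count known to us is [SW2, Corollary 1.3]. The polynomial in
(1.2) has degree $n^*$, so (1.1) is an equality for at least $p-n^*$ residues
$r$. On average over $n$, this accounts for about half of all pairs. Our main
theorem shows that the degree bound is far from the truth for almost all $n$.
It concerns
$$\nu_p(n)=\max_{z\in\Z}\,
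|\{0\ls r<p:\ F_p(n,r)\equiv z\ (\mo\ p)\}|.$$
All constants implied by $\ll$ and $O$ in this paper are absolute.

\proclaim{Theorem 1.1} Let $p\gs23$ be a prime, and let $k,H\in\N$ with
$3\ls H\ls p$. Then
$$\sum_{k(p-1)<n\ls(k+H)(p-1)}\nu_p(n)
\ll\frac{Hp^2}{(\log\log\min\{H,\log p\})^{1/3}}.\tag1.3$$
\endproclaim

For $p\gs23$ we put $\ve_p=(\log\log\log p)^{-1/3}$.

\proclaim{Corollary 1.1} Among the pairs $(n,r)$ with $1\ls n\ls p(p-1)$ and
$0\ls r<p$, the proportion for which $(1.1)$ is strict is $O(\ve_p)$.
\endproclaim
\demo{Proof} For each $n$ there are at most $\nu_p(n)$ such $r$. Now take
$k=0$ and $H=p$ in Theorem 1.1. \qed\enddemo

Let $e_j$ and $h_j$ denote the elementary and the complete symmetric
polynomials of degree $j$. Broder's $r$-Stirling numbers [Br] of the first
and second kinds are $e_{n-k}(r,\ldots,n-1)$ and $h_{n-k}(r,\ldots,k)$,
where $0\ls r\ls k\ls n$.

\proclaim{Corollary 1.2} {\rm (i)} There are only $O(\ve_pp^3)$ integer
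triples $(j,m,x)$ with $0\ls j\ls p-2$ and $0\ls m,x<p$ such that
$B_j^{(m)}(x)\equiv0\ (\mo\ p)$.

{\rm (ii)} Among the $r$-Stirling numbers of either kind with
$0\ls r\ls k\ls n\ls p-2$, the proportion divisible by $p$ is $O(\ve_p)$.
\endproclaim
\demo{Proof} The pair $(n^*,\{-n\}_p)$ takes each possible value once as $n$
runs through a period. So (i) follows from (1.2) and Corollary 1.1.
For (ii), use (i) and the classical identities
$$\align e_{n-k}(r,\ldots,n-1)&=\binom{n-r}{n-k}B_{n-k}^{(n-r+1)}(n),\\
h_{n-k}(r,\ldots,k)&=\binom{n-r}{n-k}B_{n-k}^{(r-k)}(r).\endalign$$
The binomial coefficient is prime to $p$, and in either case distinct triples
$(n,k,r)$ give distinct triples $(j,\{m\}_p,x)$. \qed\enddemo

\remark{Remark 1.1} (i) Some averaging over $n$ is necessary. We have
$\nu_p(n)=p$ when $p-1\mid n$, and $F_p(1,r)=0$ for $p-2$ residues $r$.
Also, by (1.2), $F_p(p(p-1)/2,r)$ is congruent to a constant multiple of the
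Legendre symbol $(\frac rp)$.

(ii) Our proof also needs the average over $r$. It gives no information on
the single residue $r=0$, and hence none on the index of irregularity of $p$.
The rate $\ve_p$ is presumably far from optimal.
\endremark

\medskip
For $a\in\Z^+$ and $l\in\N$, consider the extended Fleck sum
$$C^{(l)}_{p^a}(n,r)
=\sum_{k\equiv r\,(\mo\ p^a)}\binom nk(-1)^k\binom{(k-r)/p^a}l.$$
The inequality
$$\ord_p\big(C^{(l)}_{p^a}(n,r)\big)
\gs\left\lfloor\frac{n-lp^a-p^{a-1}}{p^{a-1}(p-1)}\right\rfloor\tag1.4$$
is due to C. S. Weisman [We] for $l=0$ and to Wan in general (see [W] and
[SW1]). Let $\tau_p(u,v)$ be the number of carries in the addition of $u$ and
$v$ in base $p$. Sun and D. M. Davis [SD] introduced a carry term into lower
bounds for closely related sums. We show that this term is typically the
whole difference between the two sides of (1.4). The upper density of a set
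$E\subseteq\Z^+\times\{0,\ldots,p^a-1\}$ means
$\limsup_{x\to\infty}|\{(n,r)\in E:n\ls x\}|/(p^ax)$.

\proclaim{Theorem 1.2} Let $p\gs23$ be a prime, and let $a\in\Z^+$ and
$l\in\N$. Outside a set of pairs $(n,r)$ of upper density $O(\ve_p+l/p)$, we
have
$$\ord_p\big(C^{(l)}_{p^a}(n,r)\big)
=\left\lfloor\frac{n-lp^a-p^{a-1}}{p^{a-1}(p-1)}\right\rfloor
+\tau_p\big(\{r\}_{p^{a-1}},\{n-r\}_{p^{a-1}}\big).\tag1.5$$
\endproclaim

\proclaim{Corollary 1.3} Fix $a\in\Z^+$ and $l\in\N$. As $p\to\infty$, the
upper and lower densities of the pairs $(n,r)$ giving equality in $(1.4)$
both tend to $2^{1-a}$.
\endproclaim
\demo{Proof} The carry term in (1.5) vanishes exactly when each of the last
$a-1$ base $p$ digits of $r$ is at most the corresponding digit of $n$. This
happens with density $((p+1)/(2p))^{a-1}$. \qed\enddemo

The idea behind Theorem 1.1 is as follows. The Fleck quotients modulo $p$
form a stack of difference tables. If a positive proportion of the entries of
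a table are prescribed, then long segments of its rows are confined to
subspaces of small dimension (Section 3). Two different tables are linked by
an operator $(T+x)^c$, where $x$ is the position of the segment, and the
subspaces come from a short list that does not depend on $x$. By the result
of Section 2, this forces a linear recurrence of small order for all but a
few $x$. In Section 4 we show that each such $x$ is a zero of very high
multiplicity of a nonzero Hankel determinant, which completes the proof.
Theorem 1.2 is deduced in Section 5.

Counting points as multiple zeros of an auxiliary polynomial is the principle
of Stepanov's method [St]; see also Heath-Brown [H]. The Wronskian argument
in Lemma 2.1 is a standard one, and Lemma 3.2 adapts the usual packing proof
that porous sets have small density.

\heading{2. A theorem on linear functionals}\endheading

Let $\Cal P_N$ be the space of polynomials in $\F_p[T]$ of degree at most
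$N$, and let $\Cal P_N^*$ be its dual. For $\lambda\in\Cal P_N^*$,
$x\in\F_p$ and $0\ls c\ls N$, we denote by $(T+x)^c\lambda$ the functional
$g\mapsto\lambda((T+x)^cg)$ on $\Cal P_{N-c}$.

For $0\ls D\ls N$, we call $\lambda$ {\it $D$-recurrent} if there is a
nonzero $Q\in\Cal P_D$ such that
$$\lambda(Qg)=0\quad\text{for all}\ g\in\Cal P_{N-D}.$$
Such a $\lambda$ is also $D'$-recurrent whenever $D\ls D'\ls N$.

\proclaim{Theorem 2.1} Let $1\ls s\ls c$ and $cs\ls N<p$. Let
$U\subseteq\Cal P_N^*$ and $U'\subseteq\Cal P_{N-c}^*$ be subspaces of
dimension at most $s$. Then there is a set $E\subseteq\F_p$ with $|E|\ls cs$
such that, for $x\in\F_p\setminus E$, every $\lambda\in U$ with
$(T+x)^c\lambda\in U'$ is $cs$-recurrent.
\endproclaim

\proclaim{Lemma 2.1} Let $\beta_1,\ldots,\beta_h\in\F_p[X]$ have degree less
than $p$, and let $c\gs h$. Then no nonzero $\F_p(T)$-linear combination of
$\beta_1,\ldots,\beta_h$ is divisible by $(T+X)^c$ in $\F_p(T)[X]$.
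\endproclaim
\demo{Proof} After passing to a basis of their span, we may assume that the
$\beta_k$ are monic with distinct degrees $n_k<p$. Their Wronskian $W(X)$
then has leading coefficient $\prod_{k<k'}(n_{k'}-n_k)\ne0$. If a nontrivial
combination vanished at $X=-T$ together with its first $h-1$ derivatives, we
would have $W(-T)=0$ in $\F_p(T)$. This is impossible. \qed\enddemo

\proclaim{Lemma 2.2} Let $A(X)$ be a matrix over $\F_p[X]$ with at most $s$
columns and with entries of degree at most $c$. For all but at most $cs$
elements $x\in\F_p$, each vector in the kernel of $A(x)$ is the value at $x$
of a polynomial vector of degree at most $c(s-1)$ in the kernel of $A(X)$.
\endproclaim
\demo{Proof} Let $\rho$ be the rank of $A(X)$. Choose a nonzero minor $M(X)$
of order $\rho$, with $M=1$ if $\rho=0$. It has at most $cs$ zeros.

For each column outside this minor, Cramer's rule gives a kernel vector of
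$A(X)$ with entry $M(X)$ in that position and entry $0$ in the other
positions outside the minor. If there is such a column then $\rho\ls s-1$, so
these vectors have degree at most $c(s-1)$. When $M(x)\ne0$, the matrix
$A(x)$ has rank $\rho$, and the values of these vectors at $x$ form a basis
of its kernel. \qed\enddemo

\demo{Proof of Theorem 2.1} The map $U\to\Cal P_{N-c}^*/U'$ induced by
$(T+x)^c$ is given by a matrix $A(x)$ as in Lemma 2.2. Let $E$ be the
exceptional set of that lemma. Suppose that $x\notin E$, $\lambda\in U$ and
$(T+x)^c\lambda\in U'$. We may assume $\lambda\ne0$.

By Lemma 2.2, there are $\lambda_1,\ldots,\lambda_h\in U$ with $1\ls h\ls s$,
and linearly independent $\alpha_1,\ldots,\alpha_h\in\F_p[X]$ of degree at
most $c(s-1)$, such that $\lambda=\sum_i\alpha_i(x)\lambda_i$ and
$$\sum_{i=1}^h\alpha_i(X)\lambda_i\big((T+X)^cg\big)
=\sum_{k=1}^{s}\beta_k(X)\lambda'_k(g)
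\quad\text{for all}\ g\in\Cal P_{N-c}.\tag2.1$$
Here $\lambda'_k\in U'$, each $\beta_k\in\F_p[X]$ has degree at most $cs<p$,
and the $\lambda_i$ are extended $\F_p[X]$-linearly.

Let $\Lambda$ be any linear functional on the polynomials in $X$ of degree at
most $cs$ that kills all the $\beta_k$. Extend it $\F_p(T)$-linearly and put
$$S_i^\Lambda(T)=\Lambda\big(\alpha_i(X)(T+X)^c\big)\in\Cal P_c.$$
Applying $\Lambda$ to (2.1) gives
$$\sum_{i=1}^h\lambda_i(S_i^\Lambda g)=0
\quad\text{for all}\ g\in\Cal P_{N-c}.\tag2.2$$

We claim that the vectors $(S_1^\Lambda,\ldots,S_h^\Lambda)$ span
$\F_p(T)^h$. Otherwise there are $\gamma_1,\ldots,\gamma_h\in\F_p(T)$, not
all zero, such that every such $\Lambda$ kills
$$(T+X)^c\sum_{i=1}^h\gamma_i\alpha_i(X).$$
This polynomial is nonzero because the $\alpha_i$ are independent, and it
must lie in the $\F_p(T)$-span of the $\beta_k$. As $s\ls c$, this
contradicts Lemma 2.1.

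So we can choose $h$ of these vectors as the rows of a matrix $S$ with
$Q=\det S\ne0$. Note that $\deg Q\ls cs$, and that the entries of the
adjugate of $S$ have degree at most $c(s-1)$. Let $g\in\Cal P_{N-cs}$. Apply
(2.2) to the products of $g$ with the entries of the $i$th row of the
adjugate, and add the results. This gives $\lambda_i(Qg)=0$ for each $i$, and
hence $\lambda(Qg)=0$. \qed\enddemo

\heading{3. Two lemmas on difference tables}\endheading

As usual, $\Delta g(a)=g(a+1)-g(a)$. Let $\Pi\subseteq\N^2$. We call
$y\in\Z^+$ a {\it gap} of $\Pi$ if, for every integer $h$ with
$y\ls h\ls2y$, the set $\Pi$ has at most $h-y$ points on the line $a+b=h$.

\proclaim{Lemma 3.1} Let $1\ls d\ls N<p/2$, and let
$\Pi\subseteq\{(a,b)\in\N^2:a+b\ls2N\}$ have no gap in $[d,N]$. Fix
$z_0,\ldots,z_{2N}\in\F_p$, and consider all functions
$g:\{0,\ldots,2N\}\to\F_p$ satisfying
$$\Delta^bg(a)=z_b\quad\text{for all}\ (a,b)\in\Pi.$$
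Then the vectors $(g(0),\ldots,g(N))$ span a space of dimension at most
$d+1$.
\endproclaim
\demo{Proof} Any two solutions differ by a solution of the homogeneous
system. So it suffices to show that a homogeneous solution $g$ vanishing at
$0,\ldots,d-1$ also vanishes at $d,\ldots,N$.

Suppose not, and let $y\in[d,N]$ be the least integer with $g(y)\ne0$. As $y$
is not a gap, there is an $h\in[y,2y]$ such that $(h-b,b)\in\Pi$ for more
than $h-y$ values of $b$. For each of them,
$$0=\Delta^bg(h-b)=\sum_{i=0}^{h-y}(-1)^i\binom big(h-i).$$
The right-hand side is a polynomial in $b$ over $\F_p$ of degree exactly
$h-y$. The values of $b$ are distinct modulo $p$, so it has too many zeros.
\qed\enddemo

For $Z\subseteq\Z^2$ and $v\in\Z^2$, put $Z_v=\{w\in\N^2:v+w\in Z\}$.

\proclaim{Lemma 3.2} Let $0<\eta\ls1$ and $Z\subseteq\{0,\ldots,p-1\}^2$. For
$v\in Z$, let $\gamma(v)$ be the number of $i\in\N$ such that
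$[2^i,2^{i+1})$ contains a gap $y$ of $Z_v$ with $9/\eta\ls y\ls p$. Then
there is a subset $Z'\subseteq Z$ with
$$|Z\setminus Z'|\ls36\eta p^2\quad\text{and}\quad
\sum_{v\in Z'}\gamma(v)\ll\frac{p^2}{\eta^2}.$$
\endproclaim
\demo{Proof} Take a power $M$ of $2$ with $3p\ls M<6p$. A dyadic interval of
length $s\in\{1,2,4,\ldots\}$ is a set $\{us,\ldots,us+s-1\}$ with
$u\in\N$. A dyadic square is a product of two such intervals of equal length
that lies in $[0,M)^2$. Call a dyadic square $R$ {\it sparse} if
$|R\cap Z|\ls\eta|R|$. The maximal sparse squares are disjoint, so together
they contain at most $\eta M^2\ls36\eta p^2$ points of $Z$. Let $Z'$ consist
of the remaining points.

Let $v=(v_1,v_2)\in Z'$, and let $y$ be a gap of $Z_v$ with
$9/\eta\ls y\ls p$. Let $s$ be the largest power of $2$ not exceeding
$\eta y/9$. Since $y$ is a gap, the strip
$$\{v+(a,b):\ a,b\in\N,\ y\ls a+b<y+3s\}$$
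contains at most $0+1+\cdots+(3s-1)<9s^2/2$ points of $Z$.

The interval $[v_1,v_1+y]$ contains at least $y/s-2\gs y/(2s)$ dyadic
intervals of length $s$. If one of them starts at $v_1+a$, pair it with the
dyadic interval of length $s$ starting at $v_2+b$, where
$y-a\ls b<y-a+s$. The resulting squares are disjoint. They lie in the strip
and in $v+[0,2y]^2\subseteq[0,M)^2$. One of them contains at most
$9s^3/y\ls\eta s^2$ points of $Z$, and so is sparse.

Thus, if $2^i\ls y<2^{i+1}$, there is a maximal sparse square $R$, of side
$t$ say, such that $2^i<18t/\eta$ and $v$ is within distance $2^{i+2}$ of $R$
in the maximum norm. Also $v\notin R$, since $v\in Z'$. For given $R$ and
$i$, the number of such points $v$ is $O(2^it+4^i)$. Summing over $i$ with
$2^i<18t/\eta$ gives $O(t^2/\eta^2)$. The lemma follows, because the maximal
sparse squares have total area at most $36p^2$. \qed\enddemo

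\heading{4. Proof of Theorem 1.1}\endheading

We write $(x)_k=x(x+1)\cdots(x+k-1)$, with $(x)_0=1$. For $\sigma\in\Z$ and
$0\ls j\ls p-2$, let $f_{\sigma,j}\in\F_p[X]$ be the reduction modulo $p$ of
$$\frac{B_j^{(j-\sigma)}(X)}{j!}
=[y^j]\left(\frac{e^y-1}y\right)^{\sigma-j}e^{Xy},$$
where $[y^j]$ denotes the coefficient of $y^j$. This polynomial has degree
$j$ and leading coefficient $1/j!$. For $1\ls j\ls p-2$ we have
$$\Delta f_{\sigma,j}=f_{\sigma,j-1},\qquad
f_{\sigma,j}'=f_{\sigma-1,j-1},\tag4.1$$
and
$$\sigma f_{\sigma,j}(X)
=Xf_{\sigma-1,j-1}(X)+(\sigma-j)f_{\sigma-1,j}(X+1).\tag4.2$$
The identities (4.1) are immediate. To get (4.2), apply $y\,d/dy$ to the
generating function and note that $\phi(y)=(e^y-1)/y$ satisfies
$y\phi'(y)=e^y-\phi(y)$.

\proclaim{Lemma 4.1} Let $N\in\N$ and $m\in\Z$ with $p\nmid(m+1)_N$. For
$a,b\in\N$ with $a+b\ls N$, put
$$G_{a,b}(T)=\prod_{0\ls i<a}(T-i)\prod_{a+b<i\ls N}(T-m-i).$$
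Then $G_{0,b},\ldots,G_{N-b,b}$ form a basis of $\Cal P_{N-b}$ for each
$b=0,\ldots,N$.
\endproclaim
\demo{Proof} If $a+b<N$, then
$$G_{a+1,b}=(T-a)G_{a,b+1}\quad\text{and}\quad
G_{a+1,b}-G_{a,b}=(m+b+1)G_{a,b+1}.\tag4.3$$
By the second identity, the span of the given polynomials contains
$G_{0,b'}$ for all $b'=b,\ldots,N$. Since $G_{0,b'}$ is monic of degree
$N-b'$, that span is $\Cal P_{N-b}$. \qed\enddemo

Given $N$, call a pair $(\sigma,j)$ {\it admissible} if $N\ls j\ls p-2$ and
$p\nmid(\sigma+1)_N(m+1)_N$, where $m=\sigma-j$. For such a pair, define a
linear map $\lambda_X:\Cal P_N\to\F_p[X]$ by
$$\lambda_X(G_{a,0})=f_{\sigma,j}(X+a)\quad(0\ls a\ls N),$$
and extend it $\F_p[X]$-linearly. Setting $X=x\in\F_p$ gives a functional
$\lambda_x\in\Cal P_N^*$. It is important that the polynomials $G_{a,b}$ do
not depend on $x$.

\proclaim{Lemma 4.2} Let $(\sigma,j)$ be admissible. If $a\gs0$ and
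$0\ls c\ls b\ls N-a$, then
$$\lambda_X\big((T+X)^cG_{a,b}\big)
=\frac{(\sigma+1)_c}{(m+1)_b}f_{\sigma+c,\,j+c-b}(X+a).\tag4.4$$
\endproclaim
\demo{Proof} For $c=0$, this follows by induction on $b$ from (4.1) and
(4.3).

Assume (4.4) for some $c$, and let $b\gs c+1$. By (4.3),
$$(T+X)G_{a,b}=(X+a)G_{a,b}+G_{a+1,b-1}.$$
So $\lambda_X((T+X)^{c+1}G_{a,b})$ equals $(\sigma+1)_c/(m+1)_b$ times
$$(X+a)f_{\sigma+c,\,j+c-b}(X+a)+(m+b)f_{\sigma+c,\,j+c+1-b}(X+a+1).$$
By (4.2), the last expression is
$(\sigma+c+1)f_{\sigma+c+1,\,j+c+1-b}(X+a)$. This completes the induction.
\qed\enddemo

\proclaim{Lemma 4.3} Let $(\sigma,j)$ be admissible and let $0\ls2D\ls N$.
Then $\lambda_x$ is $D$-recurrent for at most $(D+1)p/(N-2D+1)$ elements
$x\in\F_p$.
\endproclaim
\demo{Proof} Since $G_{0,N}=1$, Lemma 4.2 gives
$$\mu_k(X):=\lambda_X\big((T+X)^k\big)
=\frac{(\sigma+1)_k}{(m+1)_N}f_{\sigma+k,\,j+k-N}(X)
\quad(0\ls k\ls N).\tag4.5$$
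Hence $\mu_k'=(\sigma+k)\mu_{k-1}$ for $1\ls k\ls N$, by (4.1). Put $M=N-2D$
and
$$\Phi(X)=\det\big(\mu_{M+i+k}(X)\big)_{0\ls i,k\ls D}.$$
Clearly $\deg\Phi\ls(D+1)p$. It suffices to show that $\Phi\ne0$, and that
$\Phi$ has a zero of order at least $M+1$ at every $x$ in question.

(i) By (4.5), the polynomial $\mu_{M+t}$ has degree $j-2D+t$ for
$0\ls t\ls2D$. Its leading coefficient is $(\alpha)_t/(\beta)_t$ times a
nonzero constant independent of $t$, where $\alpha=\sigma+M+1$ and
$\beta=j-2D+1$. So $\Phi\ne0$ if the matrix
$((\alpha)_{i+k}/(\beta)_{i+k})_{0\ls i,k\ls D}$ is nonsingular over $\F_p$.

Multiply its $i$th row by $(\beta)_{D+i}/(\alpha)_i$, which is a $p$-adic
unit by admissibility. The entries become $R_k(i)$, where
$$R_k(t)=(\alpha+t)_k(\beta+t+k)_{D-k}.$$
Under the substitution $T=-t-\alpha$, the polynomials $(-1)^DR_k$ become the
polynomials $G_{k,0}$ of Lemma 4.1 with $(N,m)$ replaced by
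$(D,\beta-\alpha-1)$. That lemma applies, because
$$(\beta-\alpha)_D=(-m-N)_D=(-1)^D(m+N-D+1)_D\not\equiv0\ (\mo\ p).$$
Thus $R_0,\ldots,R_D$ are linearly independent polynomials of degree $D<p$,
and the matrix $(R_k(i))$ is nonsingular.

(ii) Suppose that $0\ne Q\in\Cal P_D$ and that $\lambda_x$ kills
$Q\Cal P_{N-D}$. Write
$$Q(T)=\sum_{i=0}^Dq_i(X)(T+X)^i.$$
Then $q_i'=-(i+1)q_{i+1}$, where $q_{D+1}=0$. For $0\ls k\ls N-D$ set
$$\Psi_k(X)=\lambda_X\big((T+X)^kQ\big)=\sum_{i=0}^Dq_i(X)\mu_{k+i}(X).$$
All these polynomials vanish at $x$. For $k\gs1$ we also have
$$\Psi_k'=\sum_{i=0}^D(\sigma+k+i)q_i\mu_{k+i-1}
-\sum_{i=1}^Diq_i\mu_{k+i-1}=(\sigma+k)\Psi_{k-1}.$$
So $\Psi_k$ and its first $k$ derivatives vanish at $x$. As $k<p$, it follows
that $(X-x)^{k+1}$ divides $\Psi_k$.

The matrix defining $\Phi$ sends $(q_0,\ldots,q_D)$ to
$(\Psi_M,\ldots,\Psi_{M+D})$. Multiplying by its adjugate, we find that
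$(X-x)^{M+1}$ divides $\Phi q_i$ for every $i$. Some $q_i(x)$ is nonzero, and
therefore $(X-x)^{M+1}\mid\Phi$. \qed\enddemo

\demo{Proof of Theorem 1.1} The integers $n$ in (1.3) can be written uniquely
as $n=-\sigma(p-1)-j$, where $0\ls j\ls p-2$ and $\sigma$ lies in an interval
$I$ of $H$ integers. Then $n^*=j$ and $n\equiv\sigma-j\ (\mo\ p)$. By (1.2),
$$F_p(n,r)\equiv(-1)^nf_{\sigma,j}(-r)\ (\mo\ p).$$
For each $(\sigma,j)$, choose a value $z_{\sigma,j}$ that $f_{\sigma,j}$
takes most often on $\F_p$. Call a triple $(\sigma,j,x)$ with $0\ls x<p$
{\it marked} if $f_{\sigma,j}(x)=z_{\sigma,j}$. The left-hand side of (1.3)
is the number of marked triples. Write this number as $\delta V$, where
$V=Hp^2$ and $0<\delta\ls1$.

\smallskip
(i) We first choose a scale at which many marked triples have no gaps. For
each $\sigma\in I$, apply Lemma 3.2 with $\eta=\delta/144$ to
$$Z(\sigma)=\{(x,p-2-j):\ (\sigma,j,x)\ \text{is marked}\}.$$
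By the gaps of a marked triple we mean those of $Z(\sigma)_v$, where
$v=(x,p-2-j)$. We obtain a set $\Cal M$ of at least $3\delta V/4$ marked
triples over which the sum of $\gamma$ is at most $C\delta^{-2}V$. Here
$C\gs1$ is an absolute constant.

Let $N_0$ be the least power of $2$ with $N_0\gs9/\eta=1296/\delta$. Put
$N_{i+1}=N_i^5$ and $K=\lceil4C\delta^{-3}\rceil$. We claim that
$$\min\{H,\log p\}\ls N_K^3.\tag4.6$$
Since $\log\log(N_K^3)=K\log5+\log(3\log N_0)\ll\delta^{-3}$, this will prove
(1.3).

Assume that (4.6) fails. The $K$ intervals $[N_i,N_{i+1})$ with $0\ls i<K$
are disjoint, and their endpoints are powers of $2$. So, for some $i<K$, at
most $C\delta^{-2}V/K\ls\delta V/4$ triples in $\Cal M$ have a gap in
$[N_i,N_{i+1})$. Set
$$d=N_i,\qquad N=d^4,\qquad D=d^2(d+1).$$
Then $d\gs1296/\delta$, $H>N^3$ and $\log p>N^3$. Call a marked triple
{\it good} if it has no gap in $[d,N]$. There are at least $\delta V/2$ good
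triples.

The {\it pattern} of a good triple $(\sigma,j,x)$ is the set
$$\Pi=\{(a,b)\in Z(\sigma)_v:\ a+b\ls2N\},\qquad v=(x,p-2-j).$$
It has no gap in $[d,N]$. For $(a,b)\in\Pi$ we have $b\ls j$, and by (4.1),
$$\Delta^bf_{\sigma,j}(x+a)=f_{\sigma,j-b}(x+a)=z_{\sigma,j-b}.$$
Lemma 3.1 therefore shows that
$$\big(f_{\sigma,j}(x+a)\big)_{0\ls a\ls N}\in W(\sigma,j,\Pi),\tag4.7$$
where $W(\sigma,j,\Pi)$ is a subspace of $\F_p^{N+1}$ of dimension at most
$d+1$ that depends only on $\sigma$, $j$ and $\Pi$.

\smallskip
(ii) We now bound the number of good triples $(\sigma,j,x)$ from above by
dividing them into four classes.

{\it Class} 1: $(\sigma,j)$ is not admissible. As $H\ls p$, at most $N$
elements $\sigma\in I$ satisfy $p\mid(\sigma+1)_N$. For each other $\sigma$,
at most $2N$ values of $j$ are excluded. So this class has at most
$Np^2+2NHp\ls3NV/H\ls V/d$ members.

{\it Class} 2: there is no good triple $(\sigma+c,j,x)$ with
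$d+1\ls c\ls d^2$. Split $I$ into at most $2H/d^2$ intervals of length at
most $d^2$. For fixed $(j,x)$, only the last $d+1$ good triples in each
interval can belong to this class. So it has at most
$2(d+1)V/d^2\ls3V/d$ members.

{\it Class} 3: $(\sigma,j)$ is admissible and $\lambda_x$ is $D$-recurrent.
By Lemma 4.3, this class has at most $(D+1)V/(N-2D+1)\ls2V/d$ members.

{\it Class} 4: all other good triples. Here $(\sigma,j)$ is admissible, and
$(\sigma+c,j,x)$ is good for some $c\in[d+1,d^2]$. Let $\Pi$ and $\Pi'$ be
the patterns of $(\sigma,j,x)$ and $(\sigma+c,j,x)$. We fix
$\sigma,j,c,\Pi,\Pi'$ and count the possible $x$.

Let $W'$ be the projection of $W(\sigma+c,j,\Pi')$ onto its first $N-c+1$
coordinates, and define
$$\align
U&=\{\lambda\in\Cal P_N^*:\
(\lambda(G_{a,0}))_{0\ls a\ls N}\in W(\sigma,j,\Pi)\},\\
U'&=\{\lambda\in\Cal P_{N-c}^*:\
(\lambda(G_{a,c}))_{0\ls a\ls N-c}\in W'\}.
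\endalign$$
These spaces do not depend on $x$, and by Lemma 4.1 they have dimension at
most $d+1$. By (4.7) we have $\lambda_x\in U$. Taking $b=c$ in (4.4) gives
$$\lambda_x\big((T+x)^cG_{a,c}\big)
=\frac{(\sigma+1)_c}{(m+1)_c}f_{\sigma+c,j}(x+a)\quad(0\ls a\ls N-c),$$
so (4.7) for the second triple shows that $(T+x)^c\lambda_x\in U'$.

Apply Theorem 2.1 with $s=d+1$, noting that $s\ls c$ and $cs\ls D\ls N<p$.
Since $\lambda_x$ is not $D$-recurrent, $x$ must lie in the exceptional set,
which has at most $D$ elements. There are at most $2^{(2N+1)^2}$ patterns.
Hence the number of triples in Class 4 is at most
$$Hp\cdot d^2\cdot4^{(2N+1)^2}\cdot D\ls\frac Vd,$$
where we have used $p>e^{N^3}$ and $N\gs1296^4$.

\smallskip
Altogether there are at most $7V/d\ls7\delta V/1296$ good triples. This
contradicts the lower bound $\delta V/2$ from part (i). Thus (4.6) holds, and
the theorem follows. \qed\enddemo

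\heading{5. Exact orders of extended Fleck sums}\endheading

The next theorem shows that two Fleck quotients modulo $p$ determine the
orders of a whole family of extended sums, for all $a$ at once.

\proclaim{Theorem 5.1} Let $p\gs5$ be a prime, and let $l,n\in\N$ and
$r\in\Z$. Suppose that $n>lp$ and $(n-l)_*\gs4$. Put
$w=\lfloor(n-lp-1)/(p-1)\rfloor$, and assume that
$$p\nmid n\binom{w+l}lF_p(n-lp,r)F_p(n-lp-1,r).\tag5.1$$
Then, for all $a\in\Z^+$ and $s,t\in\{0,\ldots,p^{a-1}-1\}$, we have
$$\ord_p\big(C^{(l)}_{p^a}(p^{a-1}n+s,p^{a-1}r+t)\big)
=w+\tau_p\big(t,\{s-t\}_{p^{a-1}}\big).\tag5.2$$
\endproclaim

When there are no carries, this also follows from the Lucas-type congruences
in [SW1] and [S, Section 5]. We first explain why it implies Theorem 1.2.

\demo{Proof of Theorem 1.2} Equation (5.2) is (1.5) for the pair
$(p^{a-1}n+s,p^{a-1}r+t)$. So it suffices to bound the density of the pairs
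$(n,r)\in\Z^+\times\{0,\ldots,p-1\}$ that fail the hypotheses of
Theorem 5.1. We may assume $l<p$.

The conditions $(n-l)_*\ls3$, $p\mid n$ and $p\mid\binom{w+l}l$ have
densities $3/(p-1)$, $1/p$ and $l/p$ respectively. By Corollary 1.1 and
periodicity, each of the two Fleck quotients in (5.1) is divisible by $p$
with density $O(\ve_p)$. Adding these densities gives the result.
\qed\enddemo

The proof of Theorem 5.1 rests on two lemmas.

\proclaim{Lemma 5.1} Let $l,n\in\N$ and $r\in\Z$ with $n>lp$, and put
$w=\lfloor(n-lp-1)/(p-1)\rfloor$. Then
$$(-p)^{-w}C_p^{(l)}(n,r)\equiv(-1)^l\binom{w+l}lF_p(n-lp,r)\ (\mo\ p).$$
\endproclaim
\demo{Proof} See Sun [S, Lemma 5.3]. \qed\enddemo

\proclaim{Lemma 5.2} Let $q=p^{a-1}$, $n\in\Z^+$ and $0\ls s,t<q$. Put $n'=n$
if $t\ls s$, and $n'=n-1$ otherwise. Then there are $p$-adic integers
$c_0=1,c_1,\ldots,c_{n'}$ with $\ord_p(c_i)\gs i/2$ such that
$$\binom{qn+s}{qk+t}=\binom{qn+s}t\binom{n'}k\sum_{i=0}^{n'}c_i\binom ki
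\quad\text{for all}\ k\in\Z.$$
\endproclaim
\demo{Proof} Both sides vanish unless $0\ls k\ls n'$. For such $k$ put
$u(k)=\binom{qn+s}{qk+t}/\binom{n'}k$, and let $t'=\{s-t\}_q$. If
$0\ls k<n'$, then
$$\frac{u(k+1)}{u(k)}=\frac{k+1}{n'-k}\cdot
\frac{\prod_{i=0}^{q-1}(q(n'-k)+t'-i)}{\prod_{i=1}^q(qk+t+i)}.$$
Each product runs over a complete residue system modulo $q$. Its multiple of
$q$ is $q(n'-k)$ in the numerator and $q(k+1)$ in the denominator, and these
cancel the first factor. Pairing the other factors by their residues, we get
$$\frac{u(k+1)}{u(k)}=\prod_{\rho=1}^{q-1}
\frac{1+(q/\rho)(b_\rho-k)}{1+(q/\rho)(b'_\rho+k)}$$
with integers $b_\rho,b'_\rho$ independent of $k$. Note that
$q/\rho\in p\Z_p$, where $\Z_p$ is the ring of $p$-adic integers.

For $i\in\N$, let $\Cal R_i$ be the set of power series
$\sum_h\gamma_hX^h\in\Z_p[[X]]$ with $2\ord_p(\gamma_h)\gs i+h$ for all $h$.
These series converge on $\Z_p$, and
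$$\Cal R_i\Cal R_{i'}\subseteq\Cal R_{i+i'},\qquad
\Delta\Cal R_i\subseteq\Cal R_{i+1}\subseteq\Cal R_i.$$
The product above has the form $1+\phi(k)$. The constant term of $\phi$ is
divisible by $p$, and its coefficient of $X^h$ is divisible by $p^h$. So
$\phi\in\Cal R_1$.

Define $\psi_0=1$ and
$\psi_{i+1}(X)=\Delta\psi_i(X)+\phi(X)\psi_i(X+1)$. By induction,
$\psi_i\in\Cal R_i$ and $\Delta^iu(k)=u(k)\psi_i(k)$ for $0\ls k\ls n'-i$.
Newton's interpolation formula now gives the result with $c_i=\psi_i(0)$.
\qed\enddemo

\demo{Proof of Theorem 5.1} Keep the notation of Lemma 5.2. Since
$\binom{n'}k\binom ki=\binom{n'}i\binom{n'-i}{k-i}$ and $q$ is odd, that
lemma gives
$$\aligned &C^{(l)}_{p^a}(qn+s,qr+t)\\
&\quad=(-1)^t\binom{qn+s}t
\sum_{i=0}^{n'}(-1)^ic_i\binom{n'}iC_p^{(l)}(n'-i,r-i).
\endaligned\tag5.3$$

We have $n-lp=w(p-1)+(n-l)_*$ and $(n-l)_*\gs4$, so
$$w(p-1)+2\ls n'-lp-1<(w+1)(p-1).$$
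By Lemma 5.1 and (5.1), the term with $i=0$ in the sum has order exactly $w$.
By (1.4), a term with $i\gs1$ has order at least
$$\left\lceil\frac i2\right\rceil+w
+\left\lfloor\frac{2-i}{p-1}\right\rfloor\gs w+1.$$
Hence the sum in (5.3) has order $w$.

Finally, by Kummer's theorem, $\ord_p\binom{qn+s}t$ is the number of carries
in the addition of $t$ and $qn'+\{s-t\}_q$. There are $\tau_p(t,\{s-t\}_q)$
carries out of the last $a-1$ digits. A carry into the next digit occurs only
when $t>s$. It then turns $n'=n-1$ into $n$, and causes no further carry
because $p\nmid n$. This proves (5.2). \qed\enddemo

\Refs
\widestnumber\key{SW2}

\ref\key Ba\by H. Bachmann\paper There are infinitely many non-Wolstenholme
and non-Wieferich primes\jour preprint, arXiv:2612.09531\yr2026\endref

\ref\key Br\by A. Z. Broder\paper The $r$-Stirling numbers\jour Discrete
Math.\vol49\yr1984\pages241--259\endref

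\ref\key DS\by D. M. Davis and Z. W. Sun\paper A number-theoretic approach to
homotopy exponents of $\roman{SU}(n)$\jour J. Pure Appl. Algebra\vol209
\yr2007\pages57--69\endref

\ref\key D\by L. E. Dickson\book History of the Theory of Numbers, {\rm Vol.
I}\publ AMS Chelsea Publ.\yr1999\endref

\ref\key GL\by I. M. Gessel and T. Lengyel\paper On the order of Stirling
numbers and alternating binomial coefficient sums\jour Fibonacci Quart.\vol39
\yr2001\pages444--454\endref

\ref\key H\by D. R. Heath-Brown\paper An estimate for Heilbronn's exponential
sum\inbook Analytic Number Theory, Vol. 2, Progr. Math. 139\publ
Birkh\"auser\yr1996\pages451--463\endref

\ref\key St\by S. A. Stepanov\paper On the number of points of a
hyperelliptic curve over a finite prime field\jour Izv. Akad. Nauk SSSR Ser.
Mat.\vol33\yr1969\pages1171--1181\endref

\ref\key S\by Z. W. Sun\paper Fleck quotients and Bernoulli numbers\jour
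arXiv preprint\yr2006\endref

\ref\key SD\by Z. W. Sun and D. M. Davis\paper Combinatorial congruences
modulo prime powers\jour Trans. Amer. Math. Soc.\vol359\yr2007
\pages5525--5553\endref

\ref\key SW1\by Z. W. Sun and D. Wan\paper Lucas-type congruences for
cyclotomic $\psi$-coefficients\jour Int. J. Number Theory\vol4\yr2008
\pages155--170\endref

\ref\key SW2\by Z. W. Sun and D. Wan\paper On Fleck quotients\jour Acta
Arith.\vol127\yr2007\pages337--363\endref

\ref\key W\by D. Wan\paper Combinatorial congruences and $\psi$-operators
\jour Finite Fields Appl.\vol12\yr2006\pages693--703\endref

\ref\key We\by C. S. Weisman\paper Some congruences for binomial coefficients
\jour Michigan Math. J.\vol24\yr1977\pages141--151\endref

\endRefs
\enddocument
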